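\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\sub}{\subset}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
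\newcommand{\Der}{\operatorname{Der}}

\numberwithin{equation}{section}

\title[Euler classes, Jordan blocks, and the action of the centre]{Euler classes, Jordan blocks, and the action of the centre on the cohomology of nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cairns and Jessup conjectured that the centre of a nilpotent Lie algebra $\fg$ acts nontrivially on its cohomology.
We prove that every central element outside $[\fg,[\fg,\fg]]$ acts nontrivially, also on cohomology with coefficients, and that the sizes of the
Jordan blocks of its Euler class have no gaps. We deduce the conjecture for extensions of abelian Lie algebras by Heisenberg algebras and for several
classes of graded Lie algebras. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

A free circle action can be invisible in cohomology. For example, for the Hopf action on $S^3$, contraction with the generating vector field induces the zero operator on $H^*(S^3)$.
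Nilmanifolds are expected to behave differently. In algebraic terms, a central element $z$ of a Lie algebra $\fg$ defines by contraction a derivation $i_z$ of degree $-1$ of $H^*(\fg)$.
These derivations give an action of the exterior algebra of the centre $Z(\fg)$, called the {\it central representation}.
When it is faithful, one has $\dim H^*(\fg)\ge 2^{\dim Z(\fg)}$, which is the inequality predicted for nilpotent $\fg$ by Halperin's toral rank conjecture (see \cite{Hal}).

The central representation is not always faithful, even for free two-step nilpotent Lie algebras (see \cite{CJ08}), and for a non-nilpotent Lie algebra all the operators $i_z$ may vanish (see \cite{CJ04}).
Cairns and Jessup conjectured in \cite{CJ04} that
\begin{center}
{\it for every nonzero nilpotent Lie algebra $\fg$, at least one of the operators $i_z$ on $H^*(\fg)$ is nonzero.}
\end{center}
They checked this for several classes of algebras. The conjecture is also known for two-step nilpotent Lie algebras (see the references in the introduction to \cite{CJN}).
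More recently, Cairns, Jessup and Nikolayevsky \cite{CJN} proved it for one-dimensional central extensions of nilpotent Lie algebras having an abelian ideal of codimension one.

Our first result is a criterion which involves only the position of $z$ in the lower central series. We write $\fg^2=[\fg,\fg]$ and $\fg^3=[\fg,\fg^2]$.
We prove that if $z\notin\fg^3$, then $i_z$ is nonzero on $H^*(\fg,M)$ for every finite-dimensional $\fg/kz$-module $M$ with nonzero cohomology (see Theorem \ref{main-thm}).
Here $\fg$ is an arbitrary finite-dimensional Lie algebra over a field $k$ of characteristic zero.
In particular, the conjecture holds whenever $Z(\fg)\not\sub\fg^3$, and in a two-step nilpotent Lie algebra {\it every} nonzero central element acts nontrivially.

The proof goes through the Euler class $e\in H^2(\fg/kz)$. By the Gysin sequence, the rank of $i_z$ is the number of Jordan blocks of size $1$ of the multiplication by $e$.
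The condition $z\notin\fg^3$ says that $e$ is a sum of products of classes of degree one. Since odd classes anticommute, such a product is half of an {\it ordinary} commutator.
Thus, it can be studied using ordinary traces, rather than supertraces, which would only detect the Euler characteristic.
If a size is missing among the Jordan blocks, we find a subquotient of the cohomology which is free over $k[e]/(e^2)$, and the trace over this ring gives a contradiction.
In this way we get more than the existence of a block of size $1$: all sizes from $1$ to the maximal one occur.
A similar use of traces of commutators over the dual numbers appears in Gabber's proof of the involutivity of characteristic varieties \cite{Gab}.

Having arbitrary coefficients allows us to reach central elements lying arbitrarily deep in the lower central series. We do this for {\it twisted central products} (see Theorem \ref{product-thm}).
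For example, the conjecture holds for every nilpotent Lie algebra having a Heisenberg ideal with abelian quotient. When this quotient is one-dimensional, this is a special case of the theorem of \cite{CJN}.
We also show that for nilpotent $\fg$ it is enough to check our condition on $z$ inside the generalized kernel of any derivation annihilating $z$ (see Theorem \ref{der-thm}).
This applies to many current algebras and semidirect products.

We do not prove the conjecture in full. For instance, our criteria do not cover all three-step nilpotent Lie algebras, nor all the algebras considered in \cite{CJN}.

\medskip

\noindent
{\it Conventions.} We work over a field $k$ of characteristic zero. Lie algebras are finite-dimensional, and so are the coefficient modules denoted by $M$.
A module is called {\it nilpotent} if every element of the Lie algebra acts on it by a nilpotent operator.
For two linear operators, $[a,b]$ always means $ab-ba$, regardless of their degrees.

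\section{Central elements and Euler classes}

\subsection{The Gysin sequence}

Let $z$ be a nonzero central element of a Lie algebra $\fg$. We set $\ov\fg=\fg/kz$ and use the same notation for subalgebras containing $z$.
Let $M$ be a $\ov\fg$-module. On the Chevalley--Eilenberg complex $C^*(\fg,M)=\La^*\fg^*\ot M$ we have the contraction $i_z$.
Since $z$ acts by zero on $\fg$ and on $M$, Cartan's formula gives $di_z+i_zd=0$. Hence, $i_z$ acts on $H^*(\fg,M)$.

Choose $\theta\in\fg^*$ with $\theta(z)=1$. The $2$-form
$$\om=d\theta,\qquad \om(x,y)=-\theta([x,y]),$$
is a cocycle on $\ov\fg$. Its class $e\in H^2(\ov\fg)$ does not depend on $\theta$ and is called the {\it Euler class} of $z$.
We also denote by $e$ the operator of multiplication by this class on $H^*(\ov\fg,M)$. It is nilpotent because it raises the degree.
The following is a standard consequence of the Gysin sequence.

\begin{prop}\label{Gysin-prop}
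The dimension of $H^*(\fg,M)$ is twice the number of Jordan blocks of $e$ on $H^*(\ov\fg,M)$.
The rank of $i_z$ on $H^*(\fg,M)$ is equal to the number of these blocks which have size $1$.
\end{prop}

\begin{proof}
Every cochain of $\fg$ can be written uniquely as $a+\theta\wedge b$ with $a,b\in C^*(\ov\fg,M)$, and we have
$$i_z(a+\theta\wedge b)=b,\qquad d(a+\theta\wedge b)=da+\om\wedge b-\theta\wedge db.$$
This gives a long exact sequence
$$\ldots\to H^{i-2}(\ov\fg,M)\xrightarrow{e} H^i(\ov\fg,M)\xrightarrow{\pi^*} H^i(\fg,M)\xrightarrow{\pi_*} H^{i-1}(\ov\fg,M)\xrightarrow{e}\ldots$$
in which $\pi^*\pi_*=i_z$. Thus, $\dim H^*(\fg,M)=2\dim\ker e$, and the image of $i_z$ is isomorphic to $\ker e/(\ker e\cap \im e)$.
Each Jordan block contributes one dimension to $\ker e$. This line lies in $\im e$ unless the block has size $1$.
\end{proof}

\begin{example}\label{osc-ex}
Let $\fg$ be the solvable Lie algebra with the basis $t,x,y,z$ and nonzero brackets
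$$[t,x]=x,\qquad [t,y]=-y,\qquad [x,y]=z.$$
The cohomology of $\ov\fg$ is computed by the $t$-invariant cochains, so it is isomorphic to $\La(t^*)\ot k[e]/(e^2)$.
There are two Jordan blocks, both of size $2$. Hence, $i_z=0$ on $H^*(\fg)$. Note that here $z\in\fg^3$.
\end{example}

\subsection{Decomposable Euler classes}

Recall that $H^1(\ov\fg)$ is the space of linear forms on $\fg$ vanishing on $\fg^2+kz$.

\begin{prop}\label{decomp-prop}
The following conditions are equivalent:
\begin{enumerate}
\item $z\notin\fg^3$;
\item $e=\sum_i a_ib_i$ for some $a_i,b_i\in H^1(\ov\fg)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\implies$(2). Choose $\theta$ vanishing on $\fg^3$. Then $\om(x,y)=0$ for all $x\in\fg$ and $y\in\fg^2+kz$. Hence, $\om$ belongs to $\La^2(\fg/(\fg^2+kz))^*$, i.e., it is a sum of products of closed $1$-forms on $\ov\fg$.

\noindent
(2)$\implies$(1). We have $\om=\sum_i a_i\wedge b_i+d\eta$ with $\eta\in\ov\fg^*$. The form $\theta'=\theta-\eta$ satisfies $\theta'(z)=1$, and $d\theta'(x,y)=0$ for $y\in\fg^2$.
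The latter condition means that $\theta'$ vanishes on $\fg^3$.
\end{proof}

\section{Jordan blocks of the Euler class}

\subsection{Absence of gaps}

\begin{theorem}\label{main-thm}
Let $\fg$ be a Lie algebra, let $z\in Z(\fg)\setminus\fg^3$, and let $M$ be a $\fg/kz$-module such that $H^*(\fg,M)\neq 0$.
Then the set of sizes of the Jordan blocks of $e$ on $H^*(\fg/kz,M)$ is $\{1,2,\ldots,m\}$ for some $m\ge 1$.
In particular, $i_z$ is nonzero on $H^*(\fg,M)$.
\end{theorem}

We will deduce this from a statement in linear algebra.

\begin{lemma}\label{trace-lem}
Let $e$ be a nilpotent operator on a nonzero finite-dimensional vector space $E$. Assume that
$$e=\sum_i\, [a_i,b_i],$$
where the operators $a_i$ and $b_i$ commute with $e$. Then the set of sizes of the Jordan blocks of $e$ is $\{1,2,\ldots,m\}$ for some $m\ge 1$.
\end{lemma}

\begin{proof}
Suppose that for some $s\ge 1$ there is no block of size $s$, while the number $n$ of blocks of size $>s$ is positive. Consider
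$$P=e^{s-1}E/e^{s+1}E$$
as a module over $R=k[u]/(u^2)$, with $u$ acting by $e$.
A block of size $<s$ contributes zero to $P$, and a block of size $>s$ contributes a copy of $R$. Hence, $P$ is a free $R$-module of rank $n$.

Every operator commuting with $e$ preserves the subspaces $e^jE$, so it induces an $R$-linear endomorphism of $P$.
Since $R$ is commutative, the trace $\tr_R:\End_R(P)\to R$ vanishes on commutators. Therefore,
$$nu=\tr_R(e)=\sum_i\tr_R[a_i,b_i]=0$$
in $R$. This is impossible in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Proposition \ref{Gysin-prop}, the space $E=H^*(\ov\fg,M)$ is nonzero. It is a module over the graded commutative algebra $H^*(\ov\fg)$.
By Proposition \ref{decomp-prop}, we have $e=\sum_i a_ib_i$ with $a_i,b_i$ of degree $1$.
The corresponding operators on $E$ commute with $e$, since $e$ has even degree, and they satisfy $a_ib_i=-b_ia_i$. Hence,
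$$e=\frac12\sum_i\,[a_i,b_i]$$
on $E$, and Lemma \ref{trace-lem} applies. The last assertion follows from Proposition \ref{Gysin-prop}.
\end{proof}

\begin{cor}\label{kernel-cor}
For every Lie algebra $\fg$, the kernel of the map
$$Z(\fg)\to \End H^*(\fg):\ z\mapsto i_z$$
is contained in $\fg^3$. In particular, the central representation is nontrivial if $Z(\fg)\not\sub\fg^3$, and this map is injective if $\fg^3=0$.
\end{cor}

\begin{example}
Take any nilpotent Lie algebra and any sum of products of closed $1$-forms on it. By Proposition \ref{decomp-prop} and Corollary \ref{kernel-cor},
the corresponding central extension satisfies the Cairns--Jessup conjecture. No assumption on the nilpotency class, on abelian ideals or on gradings is needed.
\end{example}

\begin{remark}
The same proof applies to a principal circle bundle $X\to Y$ with $\dim H^*(Y,\Q)<\infty$, whose rational Euler class is a sum of products of classes of degree one.
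It shows that the operator of degree $-1$ on $H^*(X,\Q)$ defined by the circle action is nonzero.
\end{remark}

\subsection{Property (P)}

Let $\fg$ be nilpotent, and let $z\in Z(\fg)$ be nonzero. We say that the pair $(\fg,z)$ has {\it property} (P) if $i_z$ is nonzero on $H^*(\fg,M)$ for every nonzero nilpotent $\ov\fg$-module $M$.

\begin{prop}\label{P-prop}
The pair $(\fg,z)$ has property {\rm (P)} in each of the following cases:

\noindent
(i) $z\notin\fg^3$;

\noindent
(ii) $z\in\fc\setminus[\fc,\fc]$ for some ideal $\fc\sub\fg$ of codimension one.
\end{prop}

\begin{proof}
(i) By Engel's theorem, $H^0(\fg,M)\neq 0$, so Theorem \ref{main-thm} applies.

\noindent
(ii) Set $n=\dim\fc$. There is a closed $1$-form on $\fc$ which takes the value $1$ at $z$, so the Euler class of $z$ in $H^2(\ov\fc)$ is zero.
In the Gysin sequence for $\fc$ the map $\pi^*$ is therefore injective. The map $\pi_*$ is injective in degree $n$, since $H^n(\ov\fc,M)=0$. Hence, $i_z$ is injective on $H^n(\fc,M)$.

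Since $\fc$ is nilpotent, we have $H^n(\fc,M)\simeq M/\fc M\neq 0$, and $\fg/\fc$ acts nilpotently on this space. Pick a nonzero invariant class $c$.
The Hochschild--Serre spectral sequence of $\fc\sub\fg$ has only two columns, so $c$ is the restriction of a class $\widetilde c\in H^n(\fg,M)$.
Then $i_z\widetilde c$ restricts to $i_zc\neq 0$.
\end{proof}

\section{Twisted central products}

\subsection{Criterion for nontriviality}

Let $\fg$ be a nilpotent Lie algebra, and let $z\in Z(\fg)$ be nonzero. We say that $\fg$ is a {\it twisted central product} of a subalgebra $\fa$ and an ideal $\fb$ if
$$\fg=\fa+\fb,\qquad \fa\cap\fb=kz,$$
and the image of $\fa$ in $\Der(\fb)$ is contained in a Lie subalgebra $\fs\sub\Der(\fb)$ which annihilates $z$ and acts completely reducibly on $\fb$.
Note that the brackets between $\fa$ and $\fb$ can put $z$ much deeper in the lower central series of $\fg$ than it is in those of $\fa$ and $\fb$.

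\begin{theorem}\label{product-thm}
Let $\fg$ be a twisted central product of $\fa$ and $\fb$. Assume that $(\fa,z)$ has property {\rm (P)} and that $i_z$ is nonzero on $H^*(\fb)$. Then $i_z$ is nonzero on $H^*(\fg)$.
In particular, this is the case if $z\notin\fa^3$ and $z\notin\fb^3$.
\end{theorem}

For the proof we compute $H^*(\ov\fg)$ together with the action of the Euler class. Let $e_\fa$ and $e_\fb$ be the Euler classes of $z$ in $H^2(\ov\fa)$ and $H^2(\ov\fb)$.
Recall that in characteristic zero, tensor products of completely reducible representations of a Lie algebra are completely reducible. Hence, $\fs$ acts completely reducibly on $C^*(\ov\fb)$.

\begin{lemma}\label{product-lem}
There are finite-dimensional graded $\fs$-modules $M_s$, $s\ge 1$, nilpotent as $\ov\fa$-modules, such that $\dim M_s$ is the number of Jordan blocks of size $s$ of $e_\fb$ on $H^*(\ov\fb)$, and there is an isomorphism
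$$H^*(\ov\fg)\simeq\bigoplus_{s\ge 1}H^*(\ov\fa,M_s)\ot k[u]/(u^s)$$
under which $e$ corresponds to $e_\fa\ot 1+1\ot u$.
\end{lemma}

\begin{proof}
Choose an $\fs$-invariant complement to $kz$ in $\fb$, and let $\theta_\fb\in\fb^*$ be the form vanishing on it with $\theta_\fb(z)=1$. This form is $\fs$-invariant.
Choose any $\theta_\fa\in\fa^*$ with $\theta_\fa(z)=1$. The two forms agree on $\fa\cap\fb$, so they define a form $\theta\in\fg^*$, and $\theta([\fa,\fb])=0$.
Now $\ov\fg=\ov\fa\ltimes\ov\fb$, so $C^*(\ov\fg)$ is the total complex $C^*(\ov\fa,C^*(\ov\fb))$. In this complex we have
$$\om=\om_\fa+\om_\fb,\qquad \om_\fa=d\theta_\fa\in C^2(\ov\fa),\qquad \om_\fb=d\theta_\fb\in C^2(\ov\fb).$$

We view $C=C^*(\ov\fb)$ as a dg module over $k[u]$, where $u$ has degree $2$ and acts by $\om_\fb$. This action commutes with that of $\fs$. Set $H=H^*(\ov\fb)$.
For each $s$, let $M_s$ be a graded $\fs$-invariant complement to
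$$\ker u^{s-1}+u\ker u^{s+1}\quad\text{ in }\quad\ker u^s\sub H.$$
The usual construction of a Jordan basis gives an isomorphism of graded $k[u]$-modules
$$H\simeq\bigoplus_s M_s\ot k[u]/(u^s),$$
and this isomorphism is $\fs$-equivariant. Since $\fg$ is nilpotent, $\ov\fa$ acts nilpotently on $C$, and hence on each $M_s$.

Next, consider the dg module
$$K=\bigoplus_s\bigl(k[u]\oplus k[u]\eta_s\bigr)\ot M_s,\qquad \deg\eta_s=2s-1,\qquad d(\eta_s\ot v)=u^s\ot v,\qquad d(1\ot v)=0.$$
The projection $K\to H$ is an $\fs$-equivariant quasi-isomorphism of dg $k[u]$-modules.
By complete reducibility, we can choose an equivariant map $f_s:M_s\to C$ sending each class to a cocycle representing it.
The cocycles $u^sf_s(v)$ are exact, so we can also choose an equivariant map $g_s:M_s\to C$ of degree $2s-1$ with $dg_s=u^sf_s$.
Sending $1\ot v$ to $f_s(v)$ and $\eta_s\ot v$ to $g_s(v)$, we get an equivariant quasi-isomorphism of dg $k[u]$-modules $K\to C$.

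The functor $C^*(\ov\fa,-)$ preserves quasi-isomorphisms, as one sees from the finite filtration by the degree in $\La^*\ov\fa^*$. Thus, we obtain quasi-isomorphisms
$$C^*(\ov\fg)=C^*(\ov\fa,C)\longleftarrow C^*(\ov\fa,K)\longrightarrow C^*(\ov\fa,H).$$
Both commute with the multiplication by $\om_\fa+u$, which on the left-hand complex is the multiplication by $\om$. It remains to pass to cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product-thm}]
Since $i_z\neq 0$ on $H^*(\fb)$, Proposition \ref{Gysin-prop} shows that $M_1\neq 0$. By property (P) and the same proposition, $e_\fa$ has a Jordan block of size $1$ on $H^*(\ov\fa,M_1)$.
By Lemma \ref{product-lem}, this space is a direct summand of the $k[e]$-module $H^*(\ov\fg)$, on which $e$ acts by $e_\fa$. Hence, $e$ has a block of size $1$, and $i_z\neq 0$ on $H^*(\fg)$.
The last assertion follows by applying Proposition \ref{P-prop}(i) to $\fa$ and to $\fb$.
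\end{proof}

\subsection{Heisenberg ideals}

By a {\it Heisenberg algebra} we mean a Lie algebra $V\oplus kz$, where $z$ is central and $[v,w]=\Omega(v,w)z$ for a symplectic form $\Omega$ on $V$.

\begin{cor}\label{Heis-cor}
Let $\fg$ be a nilpotent Lie algebra, and let $\fb\sub\fg$ be an ideal which is a Heisenberg algebra with centre $kz$.
Assume that $\fg/\fb$ is abelian, or that $\dim\fg/\fb\le 3$. Then $z$ is central in $\fg$, and $i_z$ is nonzero on $H^*(\fg)$.
\end{cor}

\begin{proof}
The centre of $\fb$ is a one-dimensional ideal of $\fg$, so it is central by nilpotency. Write $\fb=V\oplus kz$ and set
$$\fa=\{x\in\fg \ |\ [x,V]\sub V\}.$$
This is a subalgebra, and $\fa\cap\fb=kz$ since $\Omega$ is nondegenerate.
For any $x\in\fg$, the component $V\to kz$ of $\ad x$ is equal to $\ad v$ for some $v\in V$, and then $x-v\in\fa$. Hence, $\fg=\fa+\fb$.
Furthermore, $\fa$ acts on $\fb$ through $\fs=\mathfrak{sp}(V)$. Thus, $\fg$ is a twisted central product of $\fa$ and $\fb$.

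We have $\fb^3=0$, so by Theorems \ref{main-thm} and \ref{product-thm} it is enough to check property (P) for $(\fa,z)$.
If $\ov\fa\simeq\fg/\fb$ is abelian, then $\fa^3=0$, and we use Proposition \ref{P-prop}(i).
If $\dim\fa\le 4$ and $\fa^3\neq 0$, then $\fa$ is the four-dimensional filiform Lie algebra. It has an abelian ideal of codimension one containing the centre, so we use Proposition \ref{P-prop}(ii).
\end{proof}

\begin{example}
Let $A\sub\mathfrak{sp}(V)$ be a space of commuting nilpotent operators, and let $\beta$ be any skew-symmetric form on $A$. Define the bracket on $\fg=A\oplus V\oplus kz$, with $z$ central, by
$$[x,y]=\beta(x,y)z,\qquad [x,v]=xv,\qquad [v,w]=\Omega(v,w)z\qquad (x,y\in A,\ v,w\in V).$$
By Corollary \ref{Heis-cor}, $i_z\neq 0$ on $H^*(\fg)$. If $\dim V=2n$ and $A$ contains a regular nilpotent element $x$, then $z$ is a multiple of $[v,(\ad x)^{2n-1}v]$ for a cyclic vector $v$.
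Thus, $z$ lies in the $(2n+1)$-st term of the lower central series.
\end{example}

\section{Derivations and gradings}

\subsection{Reduction to the generalized kernel of a derivation}

\begin{theorem}\label{der-thm}
Let $\fg$ be a nilpotent Lie algebra, let $z\in Z(\fg)$, and let $D$ be a derivation of $\fg$ with $Dz=0$. Denote by $\fg_0$ the generalized kernel of $D$.
Then the rank of $i_z$ on $H^*(\fg)$ is at least its rank on $H^*(\fg_0)$. In particular, if $z\notin[\fg_0,[\fg_0,\fg_0]]$, then $i_z$ is nonzero on $H^*(\fg)$.
\end{theorem}

The proof uses cochains of extreme weight, a device familiar from the computation of the cohomology of nilradicals of parabolic subalgebras (see \cite{Kos}).

\begin{proof}
We can assume that $k$ is algebraically closed. The generalized eigenspaces of $D$ form a grading of $\fg$ by a finitely generated subgroup of $k$, which is a free abelian group.
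Choose a homomorphism from this group to $\Z$ which does not vanish on any nonzero eigenvalue. We get a $\Z$-grading of $\fg$ with component of degree zero $\fg_0$.
Let $\fg_+$ and $\fg_-$ be the sums of the components of positive and of negative degree.

The complex $C^*(\fg)$ is the direct sum of subcomplexes $C_w$, where $C_w$ is dual to the part of degree $w$ in $\La^*\fg$. Since $z\in\fg_0$, each $C_w$ is preserved by $i_z$.
For the largest $w$ with $C_w\neq 0$ we have
$$C_w=\nu\wedge\La^*\fg_0^*,$$
where $\nu$ is a generator of the top exterior power of $\fg_+^*$.

Let us compute the differential on $C_w$. Since $d\nu\in C_w$, we have $d\nu=\nu\wedge\lambda$ for some $\lambda\in\fg_0^*$. Evaluating on $x\in\fg_0$ and a basis of $\fg_+$, we find $\lambda(x)=\pm\tr(\ad x|_{\fg_+})$, which is zero because $\fg$ is nilpotent.
Next, let $d_0$ be the differential of $C^*(\fg_0)$. For $\xi\in\fg_0^*$ we have $d\xi-d_0\xi\in\fg_+^*\wedge\fg_-^*$, and this space is annihilated by $\nu$.
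It follows that
$$d(\nu\wedge a)=(-1)^{\deg\nu}\,\nu\wedge d_0a,\qquad i_z(\nu\wedge a)=(-1)^{\deg\nu}\,\nu\wedge i_za$$
for all $a\in\La^*\fg_0^*$. Hence, up to a shift and a sign, $H^*(\fg_0)$ with the operator $i_z$ is a direct summand of $H^*(\fg)$. This proves the inequality.
The last assertion now follows from Theorem \ref{main-thm}.
\end{proof}

\begin{cor}\label{grading-cor}
Let $\fg=\bigoplus_{\beta\in\Ga}\fg_\beta$ be a nilpotent Lie algebra graded by a lattice $\Ga$, and let $z\in\fg_\alpha$ be central. Consider the subalgebra
$$\fg_{[\alpha]}=\bigoplus_{\beta\in\Ga\cap\Q\alpha}\fg_\beta.$$
If $z\notin(\fg_{[\alpha]})^3$, then $i_z$ is nonzero on $H^*(\fg)$. If this condition holds for all nonzero homogeneous elements of a graded subspace $Z'\sub Z(\fg)$, then $i_z\neq 0$ for every nonzero $z\in Z'$.
\end{cor}

\begin{proof}
Choose a homomorphism $\phi:\Ga\to\Z$ such that $\phi(\alpha)=0$, and $\phi(\beta)\neq 0$ whenever $\fg_\beta\neq 0$ and $\beta\notin\Q\alpha$.
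We apply Theorem \ref{der-thm} to the derivation acting on $\fg_\beta$ by $\phi(\beta)$.
For the second assertion, note that the map $z\mapsto i_z$ is compatible with the $\Ga$-gradings, so its kernel is a graded subspace.
\end{proof}

\begin{remark}
Consider the stronger form of the conjecture, which asserts that $i_z\neq 0$ for {\it every} nonzero central element of a nilpotent Lie algebra.
Over an algebraically closed field, a counterexample $\fg$ of minimal dimension cannot have a two-dimensional torus of derivations.
Indeed, otherwise the kernel of $z\mapsto i_z$ would contain a weight vector $z\neq 0$, and some nonzero $D$ in the torus would annihilate $z$. By Theorem \ref{der-thm}, $\ker D$ would be a smaller counterexample.
\end{remark}

\subsection{More examples}

\begin{example}
Let $\fa$ be a nonzero Lie algebra whose Cartan subalgebras are at most two-step nilpotent, and let $R$ be a nonzero finite-dimensional nilpotent commutative associative algebra.
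We claim that the nilpotent Lie algebra $\fg=\fa\ot R$ satisfies the Cairns--Jessup conjecture.
Indeed, choose a nonzero regular element $x\in\fa$ and a nonzero $r\in R$ with $rR=0$. Then $z=x\ot r$ is central, and it is annihilated by $D=\ad x\ot 1$.
The generalized kernel of $D$ is $\fc\ot R$, where $\fc$ is the Cartan subalgebra containing $x$. Since $(\fc\ot R)^3=0$, Theorem \ref{der-thm} gives $i_z\neq 0$.
\end{example}

\begin{example}
Suppose that a nilpotent Lie algebra $\fg$ is presented by generators $x_1,\ldots,x_n$ and relations which are homogeneous in each $x_i$. Let $z\neq 0$ be a central element of multidegree $\alpha=(\alpha_1,\ldots,\alpha_n)$.
The degrees occurring in $\fg_{[\alpha]}$ are positive multiples of $\alpha/\gcd(\alpha_1,\ldots,\alpha_n)$. Hence, by Corollary \ref{grading-cor}, we have $i_z\neq 0$ whenever $\gcd(\alpha_1,\ldots,\alpha_n)\le 2$.
\end{example}

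In Theorem \ref{product-thm} the element $z$ had to be invariant under $\fs$. For semidirect products with a two-step nilpotent ideal one can replace this assumption by the existence of a grading.

\begin{prop}\label{semidirect-prop}
Let $\fg=\fn\ltimes(U\oplus V)$ be a nilpotent Lie algebra, where $[U,U]\sub V$, $[U\oplus V,V]=0$, and $\fn$ preserves $U$ and $V$.
Assume that $\fg$ has a grading by a lattice $\Ga$, for which $\fn$, $U$ and $V$ are graded subspaces and $\fn$ has no component of degree zero.
Then $i_z\neq 0$ on $H^*(\fg)$ for every nonzero $z\in Z(\fg)\cap(U\oplus V)$. In particular, if $U\oplus V\neq 0$, then $\fg$ satisfies the Cairns--Jessup conjecture.
\end{prop}

\begin{proof}
We refine the grading to a grading by $\Ga\oplus\Z$, placing $\fn$, $U$ and $V$ in degrees $0$, $1$ and $2$ with respect to the second summand.
Let $z\in Z(\fg)\cap(U\oplus V)$ be a nonzero homogeneous element. Its degree has the form $\alpha=(\gamma,j)$ with $j\neq 0$.
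The degrees occurring in $\fn$ have the form $(\beta,0)$ with $\beta\neq 0$, so none of them lies in $\Q\alpha$.
Hence, $\fg_{[\alpha]}\sub U\oplus V$, so $(\fg_{[\alpha]})^3=0$, and we can apply Corollary \ref{grading-cor}.
Finally, a nonzero ideal in a nilpotent Lie algebra has nonzero intersection with the centre.
\end{proof}

For instance, Proposition \ref{semidirect-prop} applies when a split reductive group acts on the Lie algebra $U\oplus V$ preserving $U$ and $V$, and $\fn$ is the nilradical of a parabolic subalgebra of its Lie algebra.
By the Jacobson--Morozov theorem, it also applies when $\fn$ is the line spanned by any nilpotent element of that Lie algebra.

\end{document}
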